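# A Direct Proof of Convergence for Conservation Laws with Vanishing Nonlinear Diffusion and Dispersion

Claude

*Autonomous unpublished manuscript*

*Abstract.* We give a short proof of the theorem of LeFloch and Natalini that scalar conservation laws with small nonlinear diffusion and small dispersion select the entropy solution. One Gronwall inequality gives the $L^q$ bound. One test function in Kruzhkov's inequality then estimates the distance to the entropy solution. No Young measure and no compactness theorem for the approximate solutions is used.

*Key words and phrases:* diffusive-dispersive limit, pseudo-viscosity, entropy solution, doubling of variables.

## 1. Introduction

Let $u=u^{\varepsilon,\delta}$ be smooth solutions of

$$u_t+f(u)_x=\varepsilon\,\beta(u_x)_x-\delta\,u_{xxx},\qquad u(\cdot,0)=u_0^{\varepsilon,\delta},\tag{1.1}$$

on $\mathbb R\times[0,T)$, where $T<\infty$ and the positive parameters $\varepsilon,\delta$ tend to zero along a sequence. For $\varepsilon=0$ this is a Korteweg–de Vries equation. For $\delta=0$ it models the pseudo-viscosity of von Neumann and Richtmyer [14]. We want to show that, when diffusion dominates, $u^{\varepsilon,\delta}$ converges to the entropy solution of

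$$v_t+f(v)_x=0,\qquad v(\cdot,0)=u_0.\tag{1.2}$$

The functions $f$ and $\beta$ are smooth, and we normalize $f(0)=0$. Our hypotheses come from LeFloch and Natalini [11].

- **(A₁)** $|f'(s)|\le C_1(1+|s|^{m-1})$ for all $s$, where $m>1$.
- **(A₂)** $\beta(\lambda)\lambda\ge0$ for all $\lambda$.
- **(B₁)** $C_2|\lambda|^{3r}\le\beta(\lambda)\lambda\le C_3|\lambda|^{3r}$ for $|\lambda|\ge N$, where $r\ge1$ and $C_2,C_3,N>0$.

Conditions (A₁) and (A₂) are assumed throughout. In [11], $\beta$ is nondecreasing with $\beta(0)=0$, which implies (A₂). Note that $\beta$ may vanish on an interval. For the data we fix $q\ge2$ with $q>m$, and assume

$$u_0\in L^1\cap L^q,\qquad u_0^{\varepsilon,\delta}\to u_0\ \text{ in }L^1_{\rm loc},\qquad \|u_0^{\varepsilon,\delta}\|_2+\|u_0^{\varepsilon,\delta}\|_q\le C.\tag{1.3}$$

Schonbek [12] first studied this limit, for linear diffusion, by compensated compactness. Kondo and LeFloch [8] sharpened her result for Lipschitz fluxes, and Hwang and Tzavaras [7] gave a kinetic approach based on averaging lemmas.

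For nonlinear diffusion, the proof in [11] derives a second energy identity, from it a nonuniform $L^\infty$ bound, and from that an $L^q$ bound with $q\le5$. It then forms a Young measure, checks its entropy inequalities and its initial trace, and applies the uniqueness theorem of DiPerna [6] and Szepessy [13] for measure-valued solutions.

The closest later work is that of Correia and LeFloch [4]. In any dimension, they reach arbitrarily large $q$ by induction on the exponent, under the condition $\delta=o(\varepsilon^{1/r})$ in our notation. They require the bounds in (B₁) for every $\lambda$, and they also conclude by the DiPerna–Szepessy theorem.

We prove convergence under (B₁) and $\delta=o(\varepsilon^{1/r})$, uniformly in time (Theorem 4.1). This contains Theorems 4.1, 4.2 and 4.4 of [11]. The proof has two parts.

1. The dispersive error is bounded *pointwise* by a small multiple of one plus the viscous dissipation. Gronwall's inequality then gives the $L^q$ bound for any $q$ at once.
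2. Since $u^{\varepsilon,\delta}$ is smooth, it can be inserted into the test function of the entropy inequality for $v$. This bounds $u^{\varepsilon,\delta}-v$ directly. Only the space variable is doubled, and no initial trace has to be established.

The only result we quote is Kruzhkov's classical theorem for bounded data. A separate estimate, not needed for Theorem 4.1, covers the remaining theorem of [11], on linear diffusion.

The second part adapts the comparison method of Kruzhkov [9] and Kuznetsov [10]; see also Bouchut and Perthame [2]. Smoothed entropies were used in that method by Cockburn and Gremaud [3] for finite elements. Test functions built from a regular approximate solution appear in the work of Bauzet, Vallet and Wittbold [1] on stochastic equations. Our contribution is to combine these devices with the pointwise bound so that they apply to (1.1).

## 2. Preliminaries

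### 2.1. Entropy solutions

Put $F(w,k)=\operatorname{sgn}(w-k)\,(f(w)-f(k))$, and note that $F(w,k)=F(k,w)$. An *entropy solution* of (1.2) is a function $v\in L^\infty(0,T;L^1\cap L^m)$ such that

$$\int_0^T\!\!\int\big(|v-k|\,\varphi_t+F(v,k)\,\varphi_y\big)\,dy\,dt+\int|u_0-k|\,\varphi(y,0)\,dy\ge0\tag{2.1}$$

for all $k\in\mathbb R$ and all nonnegative $\varphi\in C^1_c(\mathbb R\times[0,T))$. This is the usual integrated form of the entropy inequalities and the initial condition.

**Theorem 2.1** (Kruzhkov [9]; see also [5, Chapter VI]). *To each datum $w_0\in L^1\cap L^\infty$ there corresponds an entropy solution $w\in C([0,T];L^1)$ with $w(0)=w_0$, in such a way that*

$$\|w(t)\|_p\le\|w_0\|_p\quad(1\le p\le\infty),\qquad\|w(t)-\tilde w(t)\|_1\le\|w_0-\tilde w_0\|_1.$$

Apply this to the truncations of $u_0$ at height $n$. The resulting solutions are Cauchy in $C([0,T];L^1)$ and bounded in $L^\infty(0,T;L^q)$. By interpolation they converge in $C([0,T];L^m)$, so (A₁) lets us pass to the limit in (2.1). Thus (1.2) has an entropy solution

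$$v\in C([0,T];L^1)\cap L^\infty(0,T;L^q).\tag{2.2}$$

Its uniqueness will follow from the proof in Section 4.

### 2.2. The dispersive equation

As in [11], the solutions of (1.1) are taken as given. They are smooth and vanish at infinity, so that integration by parts produces no boundary terms. It suffices that they also lie in $C([0,T);H^3)$, which holds in the existence class recalled in [11, Section 2.2].

We usually drop the superscripts $\varepsilon,\delta$. Constants $C$ do not depend on these parameters, which we may assume small. Set

$$D=\varepsilon\,\beta(u_x)u_x\ge0,\qquad R=\varepsilon|\beta(u_x)|+\delta\,(1+|u_x|^3).$$

If $\eta$ is smooth and $Q'=\eta'f'$, multiplying (1.1) by $\eta'(u)$ gives

$$\begin{aligned}\eta'(u)u_t+Q(u)_x={}&-\eta''(u)D-\tfrac\delta2\,\eta'''(u)u_x^3\\&+\big(\varepsilon\eta'(u)\beta(u_x)+\tfrac32\delta\,\eta''(u)u_x^2\big)_x-\delta\big(\eta'(u)u_x\big)_{xx}.\end{aligned}\tag{2.3}$$

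## 3. A Priori Estimates

We aim at the following two properties:

$$\sup_{t<T}\big(\|u(t)\|_2+\|u(t)\|_q\big)\le C,\qquad\int_0^T\!\!\int_I R\,dx\,dt\to0\quad\text{for each bounded interval }I.\tag{3.1}$$

**Lemma 3.1.** *Under* (B₁), *we have $R\le\gamma\,(1+D)$ pointwise, where $\gamma=C\big(\varepsilon^{1/(3r)}+\delta\varepsilon^{-1/r}\big)$.*

*Proof.* Let $z=\varepsilon^{1/(3r)}|u_x|$. By (A₂) and (B₁), we have $z^{3r}\le C(1+D)$ and $|\beta(\lambda)|\le C(1+|\lambda|^{3r-1})$. Hence

$$R\le C\varepsilon^{1/(3r)}(1+z^{3r-1})+\delta\varepsilon^{-1/r}(1+z^3).$$

Both $z^{3r-1}$ and $z^3$ are at most $1+z^{3r}$. ∎

**Proposition 3.2.** *If* (B₁) *and* (1.3) *hold and $\delta=o(\varepsilon^{1/r})$, then* (3.1) *holds.*

*Proof.* Choose a smooth $G$ with $G(0)=G'(0)=0$ and $G''>0$, such that $G''(s)=1$ for $|s|\le1$ and $G''(s)=|s|^{q-2}$ for $|s|\ge2$. Then $G(s)$ is comparable to $s^2+|s|^q$, and $\inf G''>0$. Since $G'''$ vanishes on $[-1,1]$, there is a constant $K$ such that

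$$|G'''|\le K\min(G,G'').$$

Integrate (2.3) in $x$ with $\eta=G$, and use Lemma 3.1:

$$\frac d{dt}\int G(u)+\int G''(u)D=-\frac\delta2\int G'''(u)u_x^3\le K\gamma\int G(u)+K\gamma\int G''(u)D.$$

As $\gamma\to0$, we may assume $K\gamma\le\frac12$. We absorb the last term and apply Gronwall's inequality:

$$\int G(u(t))+\frac12\int_0^t\!\!\int G''(u)D\le e^{T/2}\int G(u_0^{\varepsilon,\delta})\le C.$$

This gives the first part of (3.1), and also $\int_0^T\!\int D\le C$. By Lemma 3.1 again, $\int_0^T\!\int_I R\le\gamma\,(T|I|+C)\to0$. ∎

Linear diffusion does not satisfy (B₁). For it we use energy estimates of the kind introduced by Schonbek [12]. The next proposition is needed only for Theorem 4.2.

**Proposition 3.3.** *Let $\beta(\lambda)=\lambda$, $m=2$ and $q=4$. If* (1.3) *holds, $\delta\|\partial_xu_0^{\varepsilon,\delta}\|_2^2\le C$ and $\delta\le C\varepsilon^3$, then* (3.1) *holds.*

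*Proof.* Taking $\eta(u)=u^2$ in (2.3) bounds $\sup_t\|u\|_2^2+\varepsilon\int_0^T\|u_x\|_2^2$. Define the continuous functions

$$X(t)=1+\delta\sup_{[0,t]}\|u_x\|_2^2+\varepsilon\delta\int_0^t\|u_{xx}\|_2^2,\qquad Y(t)=1+\sup_{[0,t]}\|u\|_4^4+\varepsilon\int_0^t\|uu_x\|_2^2.$$

Multiplying (1.1) by $-\delta u_{xx}$ and by $u^3$ gives

$$\frac\delta2\frac d{dt}\|u_x\|_2^2+\varepsilon\delta\|u_{xx}\|_2^2=\delta\int f'(u)u_xu_{xx},$$

$$\frac14\frac d{dt}\|u\|_4^4+3\varepsilon\|uu_x\|_2^2=3\delta\int u^2u_xu_{xx}.$$

By Young's inequality and (A₁),

$$X\le C+C\delta\varepsilon^{-2}Y\le C(1+\varepsilon Y),\qquad Y\le C+C\delta\varepsilon^{-2}X\sup_{[0,t]}\|u\|_\infty^2.$$

Now $\|u\|_\infty^3\le3\|u\|_4^2\|u_x\|_2\le3(XY/\delta)^{1/2}$, and $\delta^{2/3}\varepsilon^{-2}\le C$. So $Y\le CX^{4/3}Y^{1/3}$, that is, $Y\le CX^2$. Hence $X\le C_*(1+\varepsilon X^2)$ for a constant $C_*\ge X(0)$.

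When $4C_*^2\varepsilon<1$, this inequality excludes the value $X=2C_*$. By continuity $X<2C_*$, so $Y$ is bounded too. Finally, integration by parts gives $\int|u_x|^3=-2\int u|u_x|u_{xx}$, whence

$$\delta\int_0^T\!\!\int|u_x|^3\le C\delta\,\varepsilon^{-1/2}(\varepsilon\delta)^{-1/2}\le C\varepsilon^{1/2}.$$

Also $\varepsilon\int_0^T\!\int_I|u_x|\le C(|I|\,\varepsilon)^{1/2}$. ∎

## 4. Convergence Results

**Theorem 4.1.** *Assume* (A₁), (A₂), (B₁), (1.3) *and $\delta=o(\varepsilon^{1/r})$. Then* (1.2) *has exactly one entropy solution $v$, it satisfies* (2.2), *and the whole sequence converges:*

$$u^{\varepsilon,\delta}\to v\quad\text{in }L^\infty(0,T;L^p_{\rm loc}(\mathbb R))\qquad\text{for all }1\le p<q.$$

The results of [11] on nonlinear diffusion are special cases. In each of them the data converge in $L^1\cap L^q$ and are bounded in $L^2$.

- Theorem 4.1 of [11] has $q=5$, $m<3$ and $\delta\le C\varepsilon^{(5-m)/(3-m)}$. The exponent exceeds $1$, hence exceeds $1/r$.
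- Theorem 4.2 of [11] has $m<q=5-1/r$ and $\delta\le C\varepsilon^{(5-m)/(r(5-m)-1)}$. The exponent equals $\big(r-\frac1{5-m}\big)^{-1}>1/r$. The additional hypothesis (B₃) of that theorem is not needed.
- Theorem 4.4 of [11] has $q>m$ and $\delta=o(\varepsilon^{1/r})$. It assumes an $L^q$ bound on the solutions, which is not needed here. If $q<2$, apply our theorem with $q=2$; note that $u_0\in L^2$ by Fatou's lemma.

The next statement is Theorem 4.3 of [11]. The bound on $\partial_xu_0^{\varepsilon,\delta}$ is a standing hypothesis of Section 4 of that paper.

**Theorem 4.2.** *Under the hypotheses of Proposition 3.3, the conclusion of Theorem 4.1 holds with $q=4$.*

By Propositions 3.2 and 3.3, both theorems reduce to the following one.

**Theorem 4.3.** *The conclusion of Theorem 4.1 holds whenever* (A₁), (A₂), (1.3) *and* (3.1) *hold.*

*Proof.* Let $v$ be any entropy solution of (1.2). Fix a smooth even function $\rho\ge0$ with integral $1$ and support in $[-1,1]$, and write $\rho_a(s)=\rho(s/a)/a$.

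*Step 1: smoothing the entropies.* For $0<a<1$, put

$$\eta(s)=\int|s-k|\,\rho_a(k)\,dk,\qquad Q(w,z)=\int F(w,k)\,\rho_a(z-k)\,dk.$$

The function $\eta$ is smooth, even and convex, and $\eta',\eta'',\eta'''$ are bounded. We have

$$\int|w-k|\,\rho_a(z-k)\,dk=\eta(z-w),\qquad\partial_wQ(w,z)=\eta'(w-z)f'(w).\tag{4.1}$$

Since $|\partial_kF(w,k)|\le|f'(k)|$, we also have

$$0\le\eta(s)-|s|\le a,\qquad|Q(w,z)-F(w,z)|\le Ca\,(1+|z|^{m-1}).\tag{4.2}$$

*Step 2: comparing $u$ with $v$.* In this step $u=u(x,t)$ and $v=v(y,t)$. Let $\psi(x,y)\ge0$ be smooth and supported in $I\times I$, where $I$ is a bounded interval. Set

$$E(t)=\iint\eta(u-v)\,\psi\,dx\,dy,\qquad E_0=\iint\eta\big(u_0^{\varepsilon,\delta}(x)-u_0(y)\big)\,\psi\,dx\,dy.$$

For fixed $x$ and $k$, use in (2.1) the test function

$$\varphi(y,t)=\rho_a\big(u(x,t)-k\big)\,\psi(x,y)\,\chi(t),\qquad0\le\chi\in C_c^1([0,T)).$$

It vanishes unless $(x,k)$ lies in a fixed compact set. Integrate over $x$ and $k$, using the first identity in (4.1) and its derivative in $z$. This gives

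$$\int_0^TE\chi'\,dt+E_0\,\chi(0)+\int_0^T\chi\iint\big(\eta'(u-v)\,u_t\,\psi+Q(v,u)\,\psi_y\big)\,dx\,dy\,dt\ge0.$$

Letting $\chi$ tend to the indicator function of $[0,t]$, we obtain for almost every $t$

$$E(t)\le E_0+\int_0^t\!\!\iint\big(\eta'(u-v)\,u_t\,\psi+Q(v,u)\,\psi_y\big).\tag{4.3}$$

Next fix $(y,t)$, so that $v$ is a constant. By (4.1), identity (2.3) applies to the pair $\eta(\cdot-v)$, $Q(\cdot,v)$. Multiply it by $\psi$ and integrate in $x$. The term containing $D$ is nonpositive. After the outer derivatives are moved onto $\psi$, every other term on the right is bounded by a multiple of $R$, uniformly in $v$. Therefore

$$\int\eta'(u-v)\,u_t\,\psi\,dx\le\int Q(u,v)\,\psi_x\,dx+C_{a,\psi}\int_IR\,dx.$$

Insert this in (4.3). Then use (4.2) to replace $\eta$ by the absolute value, and both $Q(u,v)$ and $Q(v,u)$ by $F(u,v)$. The replacement costs at most $C_\psi a$, because $|u|^{m-1}$ and $|v|^{m-1}$ are bounded in $L^\infty(0,T;L^1(I))$. For almost every $t$ we get

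$$\begin{aligned}\iint|u-v|\,\psi\le{}&\iint|u_0^{\varepsilon,\delta}(x)-u_0(y)|\,\psi+\int_0^T\!\!\iint|f(u)-f(v)|\,|\psi_x+\psi_y|\\&+C_\psi\,a+C_{a,\psi}\int_0^T\!\!\int_IR.\end{aligned}\tag{4.4}$$

*Step 3: choosing $\psi$.* Fix a smooth $\phi$ with $\mathbf 1_{[-1,1]}\le\phi\le\mathbf 1_{[-2,2]}$. For $0<h<1$ take

$$\psi(x,y)=\phi(hx)\,\rho_h(x-y),\qquad\text{so that}\qquad\psi_x+\psi_y=h\,\phi'(hx)\,\rho_h(x-y).$$

We have $|f(s)|\le C(|s|+|s|^m)\le C(|s|+|s|^q)$. By (3.1) and the Cauchy–Schwarz inequality, the flux term in (4.4) is thus at most

$$Ch\int_0^T\Big(\int_{|x|\le2/h}|f(u)|\,dx+\|f(v)\|_1\Big)\,dt\le Ch\,(h^{-1/2}+1)\le C\sqrt h.$$

Let $\omega_h(w)=\sup_{|z|\le h}\|w(\cdot+z)-w\|_1$. Replacing $v(y,t)$ by $v(x,t)$ on the left of (4.4) costs at most $\omega_h(v(t))$. Replacing $u_0(y)$ by $u_0(x)$ on the right costs at most $\omega_h(u_0)$. Hence, for almost every $t$,

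$$\begin{aligned}\int_{|x|\le1/h}|u-v|(x,t)\,dx\le{}&\omega_h(v(t))+\omega_h(u_0)+C\sqrt h+C_h\,a\\&+\int_{|x|\le2/h}|u_0^{\varepsilon,\delta}-u_0|\,dx+C_{a,h}\int_0^T\!\!\int_IR,\end{aligned}\tag{4.5}$$

where $I$ depends only on $h$. By (1.3) and (3.1), the second line tends to zero with $\varepsilon$ and $\delta$ when $a$ and $h$ are fixed.

First let $v$ be the solution (2.2). It is uniformly continuous in time with values in $L^1$, so $\sup_t\omega_h(v(t))\to0$ as $h\to0$. In (4.5), let $\varepsilon,\delta\to0$, then $a\to0$, then $h\to0$. We obtain $u^{\varepsilon,\delta}\to v$ in $L^\infty(0,T;L^1_{\rm loc})$. Interpolation with the $L^q$ bounds extends this to every $p<q$.

For an arbitrary entropy solution $v$, dominated convergence gives $\int_0^T\omega_h(v(t))\,dt\to0$. Integrating (4.5) in time and taking the same limits shows that $u^{\varepsilon,\delta}\to v$ in $L^1(0,T;L^1_{\rm loc})$. So $v$ coincides with the solution (2.2), which proves uniqueness. ∎
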